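\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\len}{\operatorname{len}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On saturation for the branching from $GL_{2n}$ to $Sp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The branching semigroup of $Sp_{2n}\subset GL_{2n}$ records which irreducible modules of the subgroup occur in which irreducible modules of the larger group.
Pasquier and Ressayre showed that it is saturated for $n\le 5$.
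We prove that it is saturated for every $n$, by folding Knutson--Tao honeycombs along a wall and analyzing the cycles that equal their mirror images.
As an application, the nonvanishing of a branching multiplicity is decided by linear inequalities and one parity condition, and hence in polynomial time.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

Let $H\subset G$ be connected complex reductive groups.
The pairs of dominant weights $(\lambda,\nu)$ such that the irreducible $H$-module indexed by $\nu$ occurs in the irreducible $G$-module indexed by $\lambda$ form a semigroup.
The cone spanned by this semigroup has a description by Schubert calculus \cite{BS00,Res10}.
The \emph{saturation problem} asks whether the semigroup contains every point of the cone that lies in the group it generates.
For tensor products, the answer is affirmative for $GL_n$ by Knutson--Tao \cite{KT99}, and a proof for $Spin_{2n}$ appeared recently \cite{OAI26}.
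It is negative for $Sp_4$ \cite{KM06}, and for symplectic groups one has to allow a factor of $2$ \cite{BK10,Sam12}.
For other branching rules, Pasquier--Ressayre \cite{PR13} established saturation for several pairs, including $Spin_{2n-1}\subset Spin_{2n}$, $F_4\subset E_6$, and $Sp_{2n}\subset SL_{2n}$ with $2\le n\le 5$.
The last family is treated in the same range in the recent work of Fei \cite{Fei26}.
To our knowledge, it has remained open for all $n\geq 6$.
Here we settle it in every rank.

Our method comes from the work of Cho--Fujita--Lee \cite{CFL23} on string cones.
They obtain type $C_n$ from type $A_{2n-1}$ by making a wiring diagram symmetric about a \emph{wall} and studying each path together with its \emph{mirror}.
Paths that equal their mirrors carry a factor of $2$, and cutting and regluing converts between symmetric paths and mirror pairs.
We apply this folding to honeycombs.
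The branching multiplicities count symmetric hives with an extra condition along the wall.
After the corresponding honeycomb has been simplified as far as possible, all its denominators come from cycles that equal their mirrors, and these denominators are $2$.
We then show that any two such cycles can be made integral together.

Let $\lambda$ and $\nu$ be partitions with at most $2n$ and $n$ parts, respectively.
Write $b_\lambda^\nu$ for the multiplicity of the irreducible $Sp_{2n}(\C)$-module of highest weight $\nu$ in the irreducible $GL_{2n}(\C)$-module of highest weight $\lambda$.
Since the determinant is trivial on $Sp_{2n}(\C)$, nothing is lost by assuming that $\lambda$ is a partition.
Let $\mathcal H(\lambda,\nu)$ be the polytope of symplectic hives in Definition~\ref{def:sphive}.
Our main result is the following.

\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro}
For every $n\ge 1$, the following conditions on $(\lambda,\nu)$ are equivalent.
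\begin{enumerate}
\item $b_\lambda^\nu\neq0$.
\item $|\lambda|+|\nu|$ is even, and $b_{k\lambda}^{k\nu}\ne0$ for some integer $k\geq1$.
\item $|\lambda|+|\nu|$ is even, and $\mathcal H(\lambda,\nu)$ is nonempty.
\end{enumerate}
\end{theorem}

This has an algorithmic consequence, and it completes the picture for diagram involutions outside type $A_{2n}$, where saturation fails (Remark~\ref{rem:odd}).

\begin{corollary}\label{cor:intro}
\leavevmode
\begin{enumerate}
\item Whether $b_\lambda^\nu\ne0$ can be decided in time polynomial in $n$ and in the binary length of $(\lambda,\nu)$.
\item Let $G$ be a simply connected simple group which is not of type $A_{2n}$, and $\sigma$ a diagram automorphism of order $2$. Then the branching semigroup of $G^\sigma\subset G$ is saturated.
\end{enumerate}
\end{corollary}

Several ingredients have predecessors.
Our hive model is a reformulation of Sundaram's branching rule \cite{Sun86,Sun90}, which Sathish Kumar--Torres \cite{KuT24} have expressed by flagged hives.
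Obtaining integrality by eliminating cycles is the strategy of \cite{KT99}.
The closest earlier argument is Min's proof \cite{Min24} of saturation for Newell--Littlewood numbers, in which a parity condition is used to remove non-orientable loops from honeycombs on a M\"obius strip.
In our setting there is no topological reason for two bad cycles to meet.
We use instead the tropical B\'ezout theorem for the components containing them, together with a Cauchy--Schwarz argument modeled on the behavior of imaginary roots of quivers \cite{Kac80}.

Section~\ref{sec:A} collects what we need about hives and honeycombs in type $A$.
In Section~\ref{sec:hives}, we fold hives and recover the numbers $b_\lambda^\nu$.
In Section~\ref{sec:graphs}, we fold honeycombs and determine the structure of the minimal ones.
Section~\ref{sec:sat} contains the proofs of Theorem~\ref{thm:intro} and Corollary~\ref{cor:intro}.

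\section{Knutson--Tao description of Littlewood--Richardson coefficients}\label{sec:A}

\subsection{Hives}
Let $T_N=\{(r,j)\in\Z^2\mid 0\le j\le r\le N\}$.
For $h\colon T_N\to\R$, put
\[
x_{r,j}=h(r,j)-h(r,j-1),\quad y_{r,j}=h(r-1,j-1)-h(r,j),\quad z_{r,j}=h(r,j)-h(r-1,j)
\]
whenever the arguments lie in $T_N$.
The function $h$ is a \emph{hive} of size $N$ if
\begin{align}
z_{r-1,j-1}\ge z_{r,j}\ge z_{r,j-1}&\qquad(1\le j<r\le N),\label{eq:H1}\\
x_{r-1,j}\ge x_{r,j+1}&\qquad(1\le j<r\le N).\label{eq:H2}
\end{align}
Its \emph{boundary} is the triple $(\alpha,\beta,\gamma)$ of weakly decreasing sequences given by $\alpha_r=z_{r,0}$, $\beta_j=x_{N,j}$, and $\gamma_r=-y_{r,r}$.

\begin{theorem}[{\cite{KT99}; see also \cite{Buc00}}]\label{thm:KT}
Let $\alpha,\beta,\gamma$ be partitions with at most $N$ parts.
\begin{enumerate}
\item Littlewood--Richardson tableaux of shape $\gamma/\alpha$ and content $\beta$ correspond bijectively to integral hives with boundary $(\alpha,\beta,\gamma)$ and $h(0,0)=0$. If $\gamma^{(j)}$ is the union of $\alpha$ and the boxes with entries at most $j$, then $h(r,j)=\gamma^{(j)}_1+\dots+\gamma^{(j)}_r$.
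\item If a real hive with boundary $(\alpha,\beta,\gamma)$ exists, then $c_{\alpha\beta}^\gamma\ne0$. In particular, $c_{k\alpha,k\beta}^{k\gamma}\neq0$ for some $k\geq1$ implies $c_{\alpha\beta}^\gamma\ne0$.
\end{enumerate}
\end{theorem}

\subsection{Honeycomb graphs}
We work in the plane $\Pi=\{(x,y,z)\in\R^3\mid x+y+z=0\}$ with the directions
\[
\xi_x=(0,1,-1),\qquad \xi_y=(-1,0,1),\qquad \xi_z=(1,-1,0).
\]
It will be convenient to let honeycombs cross and overlap themselves freely.

\begin{definition}\label{def:graph}
A \emph{honeycomb graph} $\Gamma$ is a finite graph with a real \emph{constant} $c(e)$ on each edge, subject to the following rules.
\begin{itemize}
\item Each vertex is \emph{positive} or \emph{negative}. Each edge either joins a positive vertex to a negative one, or is a \emph{ray}, which has a single endpoint, and this endpoint is positive.
\item Each edge has \emph{type} $x$, $y$, or $z$. At each vertex $w$ there is exactly one edge of each type, and their constants are the coordinates of a point $p(w)\in\Pi$, the \emph{position} of $w$.
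\item If an edge $e$ of type $i$ joins a positive vertex $u$ to a negative vertex $v$, then $p(v)-p(u)=\len(e)\,\xi_i$ with $\len(e)\ge0$.
\end{itemize}
We call $\Gamma$ \emph{integral} if all its constants are integers.
\end{definition}

The definition is invariant under cyclic permutations of $x,y,z$.
For an edge of type $z$ as above,
\begin{equation}\label{eq:len}
\len(e)=\tfrac12(x-y)(p(v))-\tfrac12(x-y)(p(u)).
\end{equation}
We draw a bounded edge as the segment $[p(u),p(v)]$, and a ray of type $i$ at $u$ as $p(u)+\R_{\ge0}\xi_i$.
The sum of the length measures on these sets is the \emph{diagram} of $\Gamma$.
The number of rays of each type equals the number of positive vertices minus the number of negative ones; this is the \emph{size} of $\Gamma$.
The \emph{boundary} $\partial\Gamma$ is the function on $\{x,y,z\}\times\R$ that counts the rays of each type and constant.

\begin{example}\label{ex:Gh}
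A hive $h$ of size $N$ gives a honeycomb graph $\Gamma(h)$ of size $N$.
Its positive vertices $u_{r,j}$ $(1\le j\le r\le N)$ and negative vertices $v_{r,j}$ $(1\le j<r\le N)$ have positions
\[
p(u_{r,j})=(x_{r,j},y_{r,j},z_{r,j-1}),\qquad p(v_{r,j})=(x_{r-1,j},y_{r,j},z_{r,j}).
\]
The vertex $v_{r,j}$ is joined to $u_{r-1,j}$, $u_{r,j}$, and $u_{r,j+1}$ by edges of types $x$, $y$, and $z$.
The inequalities \eqref{eq:H1} and \eqref{eq:H2} say that these edges have nonnegative lengths.
The rays of types $x,y,z$ have constants $\beta_j$, $-\gamma_r$, $\alpha_r$, respectively.
\end{example}

The diagram of a honeycomb graph is balanced at every point, so the reconstruction theorem of Knutson--Tao applies to it.
In terms of hives it reads as follows.

\begin{theorem}[{see \cite[Theorem 1]{KT99}}]\label{thm:diagram}
Let $\Gamma$ be a honeycomb graph of size $N\ge1$.
There is a hive $h$ of size $N$, unique up to an additive constant, such that $\Gamma(h)$ and $\Gamma$ have the same diagram.
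Every vertex of $\Gamma(h)$ lies at a point where two nonparallel segments of the diagram meet.
In particular, $h$ can be chosen integral if $\Gamma$ is integral.
\end{theorem}

\begin{lemma}\label{lem:divide}
Let $m\colon\{x,y,z\}\times\Z\to\Z_{\ge0}$ be a nonzero function, and $k\geq1$ an integer.
If $km$ is the boundary of a honeycomb graph, then $m$ is the boundary of an integral honeycomb graph.
\end{lemma}

\begin{proof}
After an integral translation of $\Pi$, we may assume that $m$ corresponds to a triple of partitions $(\alpha,\beta,\gamma)$ as in Example~\ref{ex:Gh}.
Then $km$ corresponds to the triple obtained by repeating every part $k$ times.
Its Littlewood--Richardson coefficient is nonzero by Theorems~\ref{thm:diagram} and~\ref{thm:KT}(2).
Passing to conjugate partitions gives $c_{k\alpha',k\beta'}^{k\gamma'}\ne0$.
Hence $c_{\alpha\beta}^\gamma=c_{\alpha'\beta'}^{\gamma'}\ne0$ by Theorem~\ref{thm:KT}(2), and Theorem~\ref{thm:KT}(1) provides an integral hive.
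\end{proof}

\section{Folding procedure for hives}\label{sec:hives}

We start from the following rule.

\begin{theorem}[{Sundaram \cite{Sun86,Sun90}; see also \cite{ST18}}]\label{thm:Sun}
The multiplicity $b_\lambda^\nu$ is the number of Littlewood--Richardson tableaux of shape $\lambda/\nu$ whose content $\delta$ satisfies $\delta_{2i-1}=\delta_{2i}$ for all $i\geq1$, and in which, for each $i\ge0$, the entry $2i+1$ occurs only in the first $n+i$ rows.
\end{theorem}

Consider the reflection $(r,j)\mapsto(2n+j-r,j)$ of $T_{2n}$.
It maps hives to hives.
A hive fixed by it is called \emph{symmetric}, and satisfies
\begin{equation}\label{eq:sym}
x_{r,j}=-y_{2n+j-r,j},\qquad z_{r,j}=-z_{2n+j+1-r,j}.
\end{equation}
Put $r_j=n+\lfloor j/2\rfloor$.
We call $z_{r,j}$ a \emph{left} entry if $r\le r_j$, a \emph{right} entry if its mirror is a left entry, and a \emph{middle} entry otherwise.
The middle entries are the $z_{n+i,2i-1}$, and they vanish for a symmetric hive.
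For a symmetric hive, set
\[
\delta_j=x_{r_j,j}=h(r_j,j)-h(r_{j-1},j-1)\qquad(1\le j\le 2n).
\]

\begin{lemma}\label{lem:delta}
The left entries of a symmetric hive are nonnegative, and $\delta_1\ge\dots\ge\delta_{2n}$.
\end{lemma}

\begin{proof}
For fixed $j$, the sequence $(z_{r,j})_r$ is weakly decreasing by \eqref{eq:H1} and antisymmetric by \eqref{eq:sym}.
This proves the first claim.
The inequality $\delta_{2i-1}\ge\delta_{2i}$ is a case of \eqref{eq:H2}.
For $1\le i<n$, we have
\[
\delta_{2i}=x_{n+i-1,2i}+z_{n+i,2i}-z_{n+i,2i-1}\ge x_{n+i-1,2i}\ge x_{n+i,2i+1}=\delta_{2i+1}.\qedhere
\]
\end{proof}

\begin{definition}\label{def:sphive}
A \emph{symplectic hive} is a symmetric hive of size $2n$ such that $h(0,0)=0$ and $\delta_{2i-1}=\delta_{2i}$ for $1\le i\le n$.
Let $\mathcal H(\lambda,\nu)$ be the polytope of symplectic hives with
\[
h(r,r)=\lambda_1+\dots+\lambda_r\quad(r\le 2n),\qquad h(r,0)=\nu_1+\dots+\nu_r\quad(r\le n).
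\]
\end{definition}

\begin{theorem}\label{thm:model}
The number of integral points of $\mathcal H(\lambda,\nu)$ is $b_\lambda^\nu$.
\end{theorem}

\begin{proof}
Take a function on $T^-=\{(r,j)\in T_{2n}\mid r\le r_j\}$ with the boundary values in Definition~\ref{def:sphive}.
Extend it to $T_{2n}$ in two ways: to $h$ by symmetry, and to $H$ by $H(r,j)=H(r_j,j)$ for $r>r_j$.
We claim that $h$ is a hive if and only if $H$ is.

In each inequality $a\ge a'$ of \eqref{eq:H1}, if $a'$ is a left entry, then so is $a$.
The entries of $H$ that are not left entries vanish.
Hence, for $h$ and $H$ alike, \eqref{eq:H1} is equivalent to the inequalities \eqref{eq:H1} between left entries together with the nonnegativity of the left entries.

The inequality \eqref{eq:H2} with index $(r,j)$ involves only points of $T^-$ when $z_{r,j}$ is a left entry.
The remaining inequalities \eqref{eq:H2} for $h$ are the mirrors of these and the inequalities $\delta_{2i-1}\ge\delta_{2i}$.
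The remaining ones for $H$ are $\delta_j\ge\delta_{j+1}$ for $1\le j<2n$.
The claim now follows from Lemma~\ref{lem:delta}.

The boundary of $H$ is $(\nu,\delta,\lambda)$, and $\delta$ is a partition because $\delta_{2n}=\lambda_{2n}\geq0$.
By Theorem~\ref{thm:KT}(1), the integral hives $H$ obtained in this way correspond to the tableaux for which $\lambda^{(j)}$ has at most $r_j$ rows for every $j$.
For $j=2i+1$, this implies Sundaram's condition on the entry $2i+1$.
Conversely, Sundaram's conditions imply these bounds by induction on $j$, since $\nu$ has at most $n$ rows and each horizontal strip adds at most one row.
Theorem~\ref{thm:Sun} finishes the proof.
\end{proof}

\begin{example}\label{ex:odd}
Let $n=2$, $\lambda=(3,2,1,0)$, and $\nu=(2,1)$.
The polytope $\mathcal H(\lambda,\nu)$ is the single point
\[
\begin{array}{ccccccccc}
&&&&6&&&&\\
&&&6&&6&&&\\
&&5&&6&&5&&\\
&3&&9/2&&9/2&&3&\\
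0&&2&&3&&2&&0
\end{array}
\]
where the bottom row is $j=0$.
Thus $b_\lambda^\nu=0$ and $b_{2\lambda}^{2\nu}=1$.
Here $|\lambda|+|\nu|$ is odd.
The point of Theorem~\ref{thm:intro} is that two obstructions of this kind always cancel each other.
\end{example}

\section{Folding procedure for honeycomb graphs}\label{sec:graphs}

The reflection $(x,y,z)\mapsto(-y,-x,-z)$ of $\Pi$ fixes $\xi_z$ and exchanges $\xi_x$ with $\xi_y$.
It fixes pointwise the line $z=0$, which we call the \emph{wall}.
The \emph{mirror} $\Gamma^\vee$ of a honeycomb graph $\Gamma$ is obtained by exchanging the types $x$ and $y$ and negating all constants.
This reflects the positions and preserves signs and lengths.

\begin{definition}
A \emph{symplectic graph} is a honeycomb graph with an involution $\tau$ that fixes no vertex, preserves the signs of vertices, exchanges the types $x$ and $y$, and satisfies $c(\tau e)=-c(e)$ for all edges $e$.
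It has \emph{boundary $(\lambda,\nu)$} if its rays of types $x$, $y$, and $z$ have constants $\lambda_1,\dots,\lambda_{2n}$; $-\lambda_1,\dots,-\lambda_{2n}$; and $\pm\nu_1,\dots,\pm\nu_n$, respectively.
\end{definition}

Since $\tau$ fixes no positive vertex, it fixes no edge.
For example, $\Gamma\sqcup\Gamma^\vee$ is a symplectic graph for every honeycomb graph $\Gamma$.

Suppose that a positive vertex $u$ and a negative vertex $v$ of a honeycomb graph have the same position.
Then we can \emph{cancel} them as follows.
Remove $u$, $v$, and any edges between them.
For each remaining type, join the loose edge at $v$ to the loose edge at $u$.
The result is a honeycomb graph with the same boundary and the same diagram.
Cancellations of disjoint pairs commute.

\begin{proposition}\label{prop:graphs}
If $\mathcal H(\lambda,\nu)\neq\emptyset$, then a symplectic graph with boundary $(\lambda,\nu)$ exists.
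If an integral symplectic graph with boundary $(\lambda,\nu)$ exists, then $b_\lambda^\nu\ne0$.
\end{proposition}

\begin{proof}
For a symmetric hive $h$, the reflection induces an involution of $\Gamma(h)$ by \eqref{eq:sym}.
Its fixed vertices are $u_{n+i,2i}$ and $v_{n+i,2i-1}$ for $1\le i\le n$.
Its fixed edges are the $n$ edges joining these pairs.
The $i$th fixed edge lies on the wall and occupies the interval $\delta_{2i}\le x\le\delta_{2i-1}$.
If $h$ is symplectic, then these edges have length zero, and cancelling the $n$ pairs gives a symplectic graph.

Conversely, let $\Gamma$ be an integral symplectic graph with boundary $(\lambda,\nu)$.
Let $h$ be the integral hive of Theorem~\ref{thm:diagram} with $h(0,0)=0$.
The diagram is symmetric, so $h$ and its reflection differ by a constant.
They agree at $(2n,2n)$, and hence $h$ is symmetric.
The edges of $\Gamma$ through a general point of the wall are paired by $\tau$, so the diagram has even multiplicity there.
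Therefore such a point lies on an even number of fixed edges of $\Gamma(h)$.
These edges have disjoint interiors by Lemma~\ref{lem:delta}, so all of them have length zero.
Thus $h\in\mathcal H(\lambda,\nu)$, and Theorem~\ref{thm:model} applies.
\end{proof}

We call a symplectic graph \emph{minimal} if it has the fewest vertices among all symplectic graphs with its boundary.
Cycles are always understood in the abstract graph, so crossings in the plane do not create cycles.

\begin{proposition}\label{prop:minimal}
A minimal symplectic graph has the following properties.
\begin{enumerate}
\item Vertices of opposite signs have different positions. In particular, every bounded edge has positive length.
\item Every cycle is stable under $\tau$.
\item Each connected component is either a tree which is not stable under $\tau$, or is stable under $\tau$ and has exactly one cycle. On this cycle, $\tau$ is the half turn, and half of the cycle has an even number of edges.
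\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise we could cancel a pair $u,v$ together with the disjoint pair $\tau u,\tau v$.

(2) First, every component has rays of all three types.
Indeed, take a vertex of the component with the largest $x$-coordinate.
By (1) it is not negative, as its neighbor along the edge of type $y$ would have a larger $x$-coordinate.
For the same reason, its edge of type $z$ is a ray.
So the component has positive size.

Let $C$ be a cycle with $\tau C\ne C$.
Let $d_C$ take the values $\pm1$ alternately along $C$ and vanish elsewhere, and put $d(e)=d_C(e)-d_C(\tau e)$.
Then $d\neq0$, $d(\tau e)=-d(e)$, $d$ vanishes on rays, and $d$ has sum zero at every vertex.
Replace the constants $c$ by $c+sd$ with $s\in\R$.
If no length depended on $s$, then each component would move by a translation.
This translation would fix the constants of rays of all three types, which forces $d=0$.
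So some length is a nonconstant affine function of $s$, and we can choose $s$ such that all lengths are nonnegative and one is zero.
The resulting graph is minimal and violates (1).

(3) An involution of a finite tree fixes a vertex or reverses an edge, and $\tau$ does neither.
So no tree component is stable.
A component with a cycle $C$ is stable by (2).
For the same reason as before, $\tau$ is not a reflection of $C$, so it is the half turn.
Since it preserves signs, half of $C$ has an even number of edges.

Take an edge $e$ of $C$.
By (2), every cycle through $\tau e$ contains $e$.
Hence removing $e$ and $\tau e$ splits the component into two connected pieces, each containing one arc of $C$.
These pieces are exchanged by $\tau$, so they are trees by (2).
Thus $C$ is the only cycle.
\end{proof}

For the rest of the paper, we fix a minimal symplectic graph with boundary $(\lambda,\nu)$.
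In a component with a cycle, we call the edges on the cycle \emph{cycle edges}, and all other edges \emph{tree edges}.
We orient the tree edges away from the cycle, and speak of their \emph{inner} and \emph{outer} ends.
A vertex off the cycle has exactly one incoming edge.

For the boundary $m$ of a symplectic graph with integral rays, put
\[
\pi(m)=\sum_{c\in\Z}c\,m(x,c)+\sum_{c>0}c\,m(z,c).
\]
Modulo $2$, this is the sum of the constants over any set of representatives of the $\tau$-orbits of rays.

\begin{lemma}\label{lem:parity}
Tree components and tree edges have integer constants.
In a component $\Gamma$ with a cycle, the cycle edges have constants in $\Z$ if $\pi(\partial\Gamma)$ is even, and in $\frac12+\Z$ if $\pi(\partial\Gamma)$ is odd.
\end{lemma}

\begin{proof}
The first claim follows by working inward from the rays, since the constants at each vertex sum to zero.
Consequently, two consecutive cycle edges have an integer sum of constants.

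Remove a cycle edge $e$ and its mirror $\tau e$, and let $\Theta$ be the tree containing the positive end of $e$.
Its arc of the cycle has an even number of vertices, so $\Theta$ contains the negative end of $\tau e$.
Add the relations at the positive vertices of $\Theta$ and subtract those at the negative vertices.
This shows that the constants of the rays of $\Theta$ sum to $c(\tau e)-c(e)=-2c(e)$.
These rays represent the $\tau$-orbits of rays of $\Gamma$, which proves the second claim.
\end{proof}

A component with a cycle is called \emph{odd} if $\pi(\partial\Gamma)$ is odd.
The rays of a tree component have constants summing to zero, so a mirror pair of trees contributes an even number to $\pi$.
Hence
\begin{equation}\label{eq:count}
\#\{\text{odd components}\}\equiv|\lambda|+|\nu|\pmod 2.
\end{equation}
All other components are integral.
We say that two edges \emph{overlap} if their images share a segment of positive length.

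\begin{lemma}\label{lem:overlap}
Let $\Gamma_1,\Gamma_2$ be distinct odd components.
If edges $e_1$ of $\Gamma_1$ and $e_2$ of $\Gamma_2$ overlap, then both are tree edges, and they point in the same direction.
\end{lemma}

\begin{proof}
The two edges have the same type and constant.
By Lemma~\ref{lem:parity}, they are both cycle edges or both tree edges.
Let $u_i$ and $v_i$ be the positive and negative ends of $e_i$, with $v_i$ at infinity for a ray.
Replace $e_1,e_2$ by the edges $u_1v_2$ and $u_2v_1$, and do the same with $\tau e_1,\tau e_2$.
The new lengths are nonnegative because of the overlap, so we obtain another minimal symplectic graph.

Suppose that $e_1,e_2$ are cycle edges.
Let $A_i$ be the arc of the $i$th cycle from $u_i$ to $\tau v_i$ that avoids $e_i$ and $\tau e_i$.
In the new graph, $A_1$ and $\tau A_2$ close up to a cycle which is not stable under $\tau$.
This contradicts Proposition~\ref{prop:minimal}(2).
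If $e_1,e_2$ are tree edges with opposite directions, then one of the new edges joins their inner ends.
This gives a component with two cycles, contradicting Proposition~\ref{prop:minimal}(3).
\end{proof}

\section{Saturation for the restriction to $Sp_{2n}$}\label{sec:sat}

In this section, we replace any two odd components by an integral symplectic graph with the same boundary.
The first step is to find a place where they touch in a useful way.

Let $\Gamma,\Gamma'$ be odd components, possibly equal, of sizes $N,N'$.
Put
\[
\langle\Gamma,\Gamma'\rangle=\sum_{i,c}\partial\Gamma(i,c)\,\partial\Gamma'(i,c).
\]
Regard $\Gamma$ and $\Gamma'$ as metric graphs mapped to $\Pi$, and let $Z$ be the set of pairs $(q,q')\in\Gamma\times\Gamma'$ with the same image.
By Proposition~\ref{prop:minimal}(1), each point of $Z$ is of one of four kinds.
\begin{itemize}
\item The points $q,q'$ are interior to edges of different types. This is an isolated point of $Z$, called a \emph{crossing}.
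\item The points $q,q'$ are interior to edges of the same type. Then $Z$ is locally a segment.
\item One of $q,q'$ is a vertex and the other is interior to an edge. This edge overlaps exactly one of the three edges at the vertex, so we have a univalent vertex of $Z$, called a \emph{leaf}.
\item The points $q,q'$ are vertices of the same sign. This is a trivalent vertex of $Z$, called a \emph{node}.
\end{itemize}
Thus $Z$ consists of the crossings and of finitely many connected graphs $Z_0$.
Let $a_1(Z_0)$, $a_3(Z_0)$, and $a_\infty(Z_0)$ be the numbers of leaves, nodes, and infinite ends of $Z_0$, and $g(Z_0)$ its first Betti number.

\begin{lemma}\label{lem:bezout}
If $X$ denotes the number of crossings, then
\[
NN'-\langle\Gamma,\Gamma'\rangle=X+2\sum_{Z_0}\bigl(a_1(Z_0)+g(Z_0)-1\bigr).
\]
Every summand is nonnegative. In particular, $\langle\Gamma,\Gamma'\rangle\le NN'$.
\end{lemma}

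\begin{proof}
Translate $\Gamma'$ by a small general vector.
The diagrams are tropical plane curves of degrees $N$ and $N'$, and any two of $\xi_x,\xi_y,\xi_z$ form a lattice basis.
By the tropical B\'ezout theorem \cite[Section 1.3]{MS15}, exactly $NN'$ pairs of edges now cross.
Each crossing, leaf, and node of $Z$ accounts for exactly one such pair.
Indeed, two nonparallel lines meet once, a tripod meets a general line in one of its three directions once, and a tripod meets a general translate of itself once.
Therefore
\[
NN'=X+\sum_{Z_0}(a_1+a_3).
\]
Infinite ends of $Z$ are pairs of rays with the same type and constant, so $\sum_{Z_0}a_\infty=\langle\Gamma,\Gamma'\rangle$.
Euler's formula gives $a_3=a_1+a_\infty+2g-2$, and the identity follows.

If $a_1(Z_0)=0$, then the projection $Z_0\to\Gamma$ is a finite covering.
Since $\Gamma$ has a cycle, so does $Z_0$.
Hence $a_1+g\ge1$ in all cases.
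\end{proof}

\begin{proposition}\label{prop:three}
For distinct odd components $\Gamma_1,\Gamma_2$, at least one of the following holds, possibly after exchanging them.
\begin{enumerate}
\item[(A)] An edge of $\Gamma_1$ and an edge of $\Gamma_2$ of different types meet at a point interior to both.
\item[(B)] A vertex $w$ of $\Gamma_2$ off its cycle lies in the interior of a tree edge $e$ of $\Gamma_1$. The part of $e$ on the inner side of $p(w)$ overlaps the incoming edge at $w$.
\item[(C)] The boundaries $\partial\Gamma_1$ and $\partial\Gamma_2$ are proportional.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that (A) and (B) fail, and form $Z$ for $\Gamma_1,\Gamma_2$.
There are no crossings.
By Lemma~\ref{lem:overlap}, the edges of each $Z_0$ inherit an orientation.
Every node has exactly one incoming edge, and every infinite end points to infinity.
No leaf has an incoming edge, since that would be the situation (B).
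Counting edges by their heads, we see that $Z_0$ has $a_3+a_\infty$ edges.
Its Euler characteristic is therefore $1-g=a_1$.

Let $N_i$ be the size of $\Gamma_i$.
Lemma~\ref{lem:bezout}, applied to the three pairs of components, gives
\[
N_1N_2=\langle\Gamma_1,\Gamma_2\rangle\le\sqrt{\langle\Gamma_1,\Gamma_1\rangle\langle\Gamma_2,\Gamma_2\rangle}\le N_1N_2.
\]
Equality holds in the Cauchy--Schwarz inequality, which means (C).
\end{proof}

Next we round a single odd component, at the price of a jump at one chosen point and its mirror.

\begin{lemma}\label{lem:shift}
Let $q$ be an interior point of an edge $e$ of an odd component.
Cut $e$ at $q$ into the piece $e^+$ containing the positive end and the other piece $e^-$, and cut $\tau e$ in the same way.
For each $s\in\{1,-1\}$, there is a function $d$ on the edges of the cut graph with the following properties.
\begin{enumerate}
\item We have $d(\tau f)=-d(f)$ for all $f$, and $d$ has sum zero at every vertex of the component.
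\item We have $|d|=\frac12$ on the cycle. If $e$ is a tree edge, then $|d|=1$ on the path from the cycle to $q$ and on its mirror. Elsewhere $d=0$.
\item We have $d(e^+)-d(e^-)=s$.
\end{enumerate}
In particular, $c+d$ takes integer values, and $d$ vanishes on the unbounded pieces.
\end{lemma}

\begin{proof}
Suppose that $e$ is a cycle edge.
The arc from $q$ to $\tau q$ starting with $e^+$ passes through an even number of vertices and ends with $\tau e^-$.
Put $\frac s2,-\frac s2,\dots,\frac s2$ alternately on this arc, and define $d$ on the other arc by (1).
Then $d(e^-)=-\frac s2$.

Suppose that $e$ is a tree edge, and let $w$ be the vertex where the path to $q$ leaves the cycle.
Put $\frac12,-\frac12,\dots,-\frac12$ on one arc from $w$ to $\tau w$, which has an even number of edges, and define $d$ on the other arc by (1).
Both cycle edges at $w$ then have the value $\frac12$.
Put $-1,1,-1,\dots$ along the path from $w$ to $q$, and the opposite values on its mirror.
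Finally, multiply $d$ by a sign to obtain (3).
\end{proof}

\begin{proposition}\label{prop:merge}
For distinct odd components $\Gamma_1,\Gamma_2$, there is an integral symplectic graph with boundary $\partial\Gamma_1+\partial\Gamma_2$.
\end{proposition}

\begin{proof}
We follow the cases of Proposition~\ref{prop:three}.
In Cases A and B, we insert new vertices at the point of contact, joined by new edges of length zero, and then add a function $d$ to all constants.
We describe the construction at one point of contact, using the cyclic symmetry of $x,y,z$ to fix the types.
The mirror construction is carried out at the same time on the mirror edges, which are different edges.

\smallskip
\noindent\textbf{Case A.}
Let an edge $e$ of type $x$ in $\Gamma_1$ cross an edge $f$ of type $y$ in $\Gamma_2$.
Cut both at the crossing, and choose $d$ by Lemma~\ref{lem:shift} with
\[
d(e^+)-d(e^-)=1,\qquad d(f^+)-d(f^-)=-1.
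\]
Attach $e^-,f^-$ to a new positive vertex $u$, and $e^+,f^+$ to a new negative vertex $v$.
Join $u$ to $v$ by a new edge of type $z$, on which $d$ takes the value
\[
-d(e^+)-d(f^+)=-d(e^-)-d(f^-).
\]
After $d$ is added, the new edge has length $d(e^+)-d(e^-)=1$.
Note that $d(e^+)\ge0\ge d(f^+)$ and $d(e^-)\le0\le d(f^-)$, so $|d|\le1$ on the new edge.

\smallskip
\noindent\textbf{Case B.}
Let $f$ be the incoming edge at $w$, and assume that $e$ and $f$ have type $z$.
Let $f_x,f_y$ be the other two edges at $w$, and $\epsilon=\pm1$ the sign of $w$.
Cut $e$ at $p(w)$ into its inner and outer pieces $e^{\rm in}$ and $e^{\rm out}$.
By Lemma~\ref{lem:shift}, choose $d$ on $\Gamma_1$ with $d(e^{\rm in})=-\epsilon$.
Apply the lemma to $\Gamma_2$ at an interior point of $f$, with the value $\epsilon$ on the inner piece, and give this value to the whole of $f$.
Replace $w$ by three vertices as in the following table, where $k_x$ and $k_y$ are new edges.
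\[
\begin{array}{c|c|c|c}
\text{vertex}&\text{sign}&\text{edges of types }x,y,z&\text{values of }d\\\hline
w_1&\epsilon&f_x,\ k_y,\ e^{\rm in}&\epsilon\,(0,1,-1)\\
w_2&\epsilon&k_x,\ f_y,\ f&\epsilon\,(-1,0,1)\\
w_3&-\epsilon&k_x,\ k_y,\ e^{\rm out}&\epsilon\,(-1,1,0)
\end{array}
\]
The signs are consistent, because $e^{\rm in}$ leaves $p(w)$ in the same direction as $f$, and $e^{\rm out}$ in the opposite direction.
After $d$ is added, we have $p(w_3)-p(w_1)=\epsilon\xi_y$ and $p(w_3)-p(w_2)=\epsilon\xi_x$.
Hence both new edges have length $1$.

\smallskip
\noindent\textbf{Lengths in Cases A and B.}
The new constants are integers, sum to zero at each vertex, are negated by $\tau$, and give the original boundary.
It remains to check the lengths of the old bounded edges and of the bounded pieces of cut edges.
Each had positive length before $d$ was added, and has integer length afterwards.
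It is therefore enough to show that its length changes by at most $1$.

Define the \emph{slip} of an edge at one of its ends to be $\frac12|d(f')-d(f'')|$, where $f',f''$ are the other two edges at that end.
By \eqref{eq:len}, the length changes by at most the sum of the two slips.
Up to order and a common sign, the values of $d$ at any vertex form one of the triples
\[
(0,0,0),\qquad(1,-1,0),\qquad(\tfrac12,-\tfrac12,0),\qquad(\tfrac12,\tfrac12,-1).
\]
There are three possibilities for the edge.
\begin{itemize}
\item If $|d|=1$, then both slips are at most $\frac12$.
\item If $d=0$, then it is a tree edge or a piece of one, and it is off the shifted paths. Its slip is at most $1$ at the inner end. The slip is $0$ at the outer end, where all three values of $d$ vanish.
\item If $|d|=\frac12$, then it lies on one of the two cycles. Its slip is $\frac14$ at a vertex with the third triple and $\frac34$ at a vertex with the fourth, so we must exclude the fourth triple at both ends. If the cycle is not cut, that triple occurs on it only at the two vertices where the shifted paths leave. These have the same sign and are not adjacent. If the cycle is cut, that triple occurs on it only at new vertices, and each piece has an old vertex as one end.
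\end{itemize}
In every case the change is at most $1$.

\smallskip
\noindent\textbf{Case C.}
Write $\partial\Gamma_i=k_im$, where $m$ is a primitive integer-valued function and $k_i$ is a positive integer.
Since $\pi(\partial\Gamma_i)=k_i\pi(m)$ is odd, both $k_1$ and $k_2$ are odd.
By Lemma~\ref{lem:divide}, there is an integral honeycomb graph $\Theta$ with boundary $m$.
As $\partial\Gamma_1$ is invariant under the mirror, so is $m$, and $\Theta^\vee$ also has boundary $m$.
The disjoint union of $(k_1+k_2)/2$ copies of $\Theta\sqcup\Theta^\vee$ is the required graph.
\end{proof}

\begin{theorem}\label{thm:main}
The three conditions in Theorem~\ref{thm:intro} are equivalent.
\end{theorem}

\begin{proof}
The element $-1\in Sp_{2n}(\C)$ acts on the two irreducible modules by $(-1)^{|\lambda|}$ and $(-1)^{|\nu|}$, so (1) implies (2).
Since $\mathcal H(k\lambda,k\nu)=k\,\mathcal H(\lambda,\nu)$, Theorem~\ref{thm:model} shows that (2) implies (3).

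Assume (3).
By Proposition~\ref{prop:graphs}, there is a symplectic graph with boundary $(\lambda,\nu)$, and we take a minimal one.
By \eqref{eq:count}, it has an even number of odd components.
Group them in pairs, and replace each pair as in Proposition~\ref{prop:merge}.
The other components are integral by Lemma~\ref{lem:parity}.
We obtain an integral symplectic graph with boundary $(\lambda,\nu)$, and Proposition~\ref{prop:graphs} gives (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
(1) The polytope $\mathcal H(\lambda,\nu)$ is defined by $O(n^2)$ linear conditions on $O(n^2)$ variables.
The coefficients are bounded, and the right-hand sides are partial sums of $\lambda$ and $\nu$.
So condition (3) of Theorem~\ref{thm:intro} can be tested in polynomial time by linear programming.

(2) The pairs in question are $Sp_{2n}\subset SL_{2n}$, $Spin_{2n-1}\subset Spin_{2n}$, and $F_4\subset E_6$.
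The last two are saturated by \cite{PR13}.
For the first, $|\lambda|+|\nu|$ is even on the whole group generated by the semigroup, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}\label{rem:odd}
There is no analogous statement for the remaining diagram involution, which gives $SO_{2n+1}\subset SL_{2n+1}$.
The center of $SO_{2n+1}$ is trivial and imposes no congruence.
Nevertheless, the trivial module occurs in $\operatorname{Sym}^2\C^{2n+1}$ and does not occur in $\C^{2n+1}$.
\end{remark}

\begin{thebibliography}{MMMMM}

\bibitem[BK10]{BK10}
P.~Belkale and S.~Kumar, \emph{Eigencone, saturation and Horn problems for symplectic and odd orthogonal groups}, J. Algebraic Geom. \textbf{19} (2010), 199--242.

\bibitem[BS00]{BS00}
A.~Berenstein and R.~Sjamaar, \emph{Coadjoint orbits, moment polytopes, and the Hilbert--Mumford criterion}, J. Amer. Math. Soc. \textbf{13} (2000), 433--466.

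\bibitem[Buc00]{Buc00}
A.~S. Buch, \emph{The saturation conjecture (after A.~Knutson and T.~Tao)}, with an appendix by W.~Fulton, Enseign. Math. \textbf{46} (2000), 43--60.

\bibitem[CFL23]{CFL23}
Y.~Cho, N.~Fujita, and E.~Lee, \emph{On combinatorics of string polytopes in types $B$ and $C$}, arXiv preprint, 2023.

\bibitem[Fei26]{Fei26}
J.~Fei, \emph{Symmetric branching via Laurent phenomenon algebras}, arXiv:2609.32425.

\bibitem[Kac80]{Kac80}
V.~G. Kac, \emph{Infinite root systems, representations of graphs and invariant theory}, Invent. Math. \textbf{56} (1980), 57--92.

\bibitem[KM06]{KM06}
M.~Kapovich and J.~J. Millson, \emph{Structure of the tensor product semigroup}, Asian J. Math. \textbf{10} (2006), 493--540.

\bibitem[KT99]{KT99}
A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I: Proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

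\bibitem[MS15]{MS15}
D.~Maclagan and B.~Sturmfels, \emph{Introduction to Tropical Geometry}, Grad. Stud. Math., vol.~161, Amer. Math. Soc., 2015.

\bibitem[Min24]{Min24}
J.~Min, \emph{Proof of the Newell--Littlewood saturation conjecture}, arXiv:2409.00233.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{Tensor saturation for even spin groups}, preprint, 2026, available at github.com/openai/math.

\bibitem[PR13]{PR13}
B.~Pasquier and N.~Ressayre, \emph{The saturation property for branching rules---examples}, Exp. Math. \textbf{22} (2013), 299--312.

\bibitem[Res10]{Res10}
N.~Ressayre, \emph{Geometric invariant theory and the generalized eigenvalue problem}, Invent. Math. \textbf{180} (2010), 389--441.

\bibitem[Sam12]{Sam12}
S.~V Sam, \emph{Symmetric quivers, invariant theory, and saturation theorems for the classical groups}, Adv. Math. \textbf{229} (2012), 1104--1135.

\bibitem[SKT24]{KuT24}
V.~Sathish Kumar and J.~Torres, \emph{The branching models of Kwon and Sundaram via flagged hives}, arXiv preprint, 2024.

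\bibitem[ST18]{ST18}
B.~Schumann and J.~Torres, \emph{A non-Levi branching rule in terms of Littelmann paths}, Proc. Lond. Math. Soc. \textbf{117} (2018), 1077--1100.

\bibitem[Sun86]{Sun86}
S.~Sundaram, \emph{On the combinatorics of representations of $Sp(2n,\C)$}, Ph.D. thesis, Massachusetts Institute of Technology, 1986.

\bibitem[Sun90]{Sun90}
S.~Sundaram, \emph{Tableaux in the representation theory of the classical Lie groups}, Invariant Theory and Tableaux, IMA Vol. Math. Appl., vol.~19, Springer, 1990, pp.~191--225.

\end{thebibliography}

\end{document}
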